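\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\wt}{\operatorname{wt}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Abelian groups and varieties without forms]{Finite abelian groups acting on varieties without holomorphic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loginov proved that a finite abelian group with invariant factors $d_i$ acts faithfully on a rationally connected variety of dimension $n\le 3$ if and only if $\sum(1-1/d_i)\le n$. In arbitrary dimension, the sharp rank bound of Koll\'ar and Zhuang needs only the absence of holomorphic forms. We show that on varieties without holomorphic forms the prime-to-$p$ part of the group can be almost free of cost. Namely, let $Q$ be a non-trivial abelian group of order prime to $p$ and let $n\ge (p-1)^2|Q|$. Then $C_p^r\times Q$ acts faithfully on such a variety of dimension $n$ if and only if $r(p-1)<np$. We also show that Loginov's inequality fails for these varieties in every dimension $n\ge 4$. The first example is a simply connected fourfold with trivial Chow group of zero-cycles.
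\end{abstract}

\maketitle

\section{Introduction}
All varieties in this paper are irreducible and defined over $\CC$.

One studies $G$-Fano threefolds, such as the nodal quartic double solids of~\cite{Avi}, in order to describe the finite subgroups of Cremona groups and, more generally, the finite groups acting on rationally connected varieties. For abelian groups this has been achieved in dimension $2$ by J.~Blanc~\cite{Bla} and in dimension $3$ by K.~Loginov~\cite{Log}. For a finite abelian group $G$ with invariant factors $d_1\mid\dots\mid d_s$ put
$$c(G)=\sum_{i=1}^{s}\Big(1-\frac1{d_i}\Big).$$
By~\cite{Log}, the group $G$ acts faithfully on a rationally connected variety of dimension $n\le 3$ if and only if
\begin{equation}\label{eq:L}
c(G)\le n.
\end{equation}
The proof depends on the theory of terminal Fano threefolds, and it is natural to ask what happens for $n\ge4$.

Sharp bounds in arbitrary dimension come from a different method. Developing the work of O.~Haution~\cite{Hau} and J.~Xu~\cite{Xu}, J.~Koll\'ar and Z.~Zhuang~\cite{KZ} proved that an abelian $p$-group acting faithfully on a rationally connected variety of dimension $n$ has rank at most $np/(p-1)$. For elementary abelian groups this is exactly~\eqref{eq:L}. Their argument is based on the Riemann--Roch theorem. It applies to every smooth projective variety $X$ \emph{without holomorphic forms}, that is, such that $H^0(X,\Omega^i_X)=0$, or equivalently $H^i(X,\mathcal O_X)=0$, for all $i>0$.

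So one could hope that~\eqref{eq:L} holds on all varieties without holomorphic forms. We show that it does not, and find the correct bound for a large class of groups. Our main results are the next two theorems.

\begin{theorem}\label{th1}
Let $p$ be a prime, let $Q$ be a non-trivial finite abelian group of order prime to $p$, and let $n\ge (p-1)^2|Q|$. The group $C_p^r\times Q$ acts faithfully on some smooth projective $n$-dimensional variety without holomorphic forms if and only if
$$r(p-1)<np.$$
This inequality is necessary for every $n\ge1$.
\end{theorem}

The answer does not depend on $Q$. In contrast, if $r$ is at least the rank of $Q$, then~\eqref{eq:L} reads $r(p-1)+c(Q)\le np$, and $c(Q)$ can be arbitrarily large. The two conditions diverge already in the first dimension which is not covered by~\cite{Log}.

\begin{theorem}\label{th2}
There exists a smooth projective simply connected fourfold $X$ without holomorphic forms such that $\CH_0(X)\simeq\ZZ$ and the group $G=C_2^5\times C_6^2$ acts faithfully on $X$. For this group $c(G)=4+\frac16$. Moreover, for every $n\ge4$ there is a smooth projective $n$-dimensional variety without holomorphic forms with a faithful action of an abelian group $G$ such that
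$$c(G)=n+\frac16\Big\lfloor\frac n4\Big\rfloor.$$
\end{theorem}

We do not decide whether~\eqref{eq:L} holds for rationally connected varieties of dimension $n\ge4$: our fourfold is of general type. What the theorems show is that such a statement cannot be deduced from the vanishing of the groups $H^i(X,\mathcal O_X)$, even together with simple connectedness and the triviality of $\CH_0(X)$. In Proposition~\ref{pr:dav} we also show that for the groups $C_m^r$ with $m$ composite, a proof of~\eqref{eq:L} for varieties without holomorphic forms would determine the Davenport constants of these groups.

Our varieties are quotients of products of Fermat hypersurfaces. The subgroup by which we divide comes from the identity underlying Artin's induction theorem, reduced modulo $p$. The idea that such identities remove all obstructions except the $p$-local ones is familiar from R.~Oliver's work on actions on acyclic complexes~\cite{Oli}. An analogous difference between $p$-groups and other groups is known for zero-sum problems (see~\cite{Ols}, \cite{Maz}, \cite{GG}).

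We write $C_m$ for a cyclic group with $m$ elements, $\mu_m\subset\CC^*$ for the group of $m$-th roots of unity, and $A^\vee$ for the character group of a finite abelian group~$A$.

\section{Orbits of abelian groups on varieties without holomorphic forms}
In this section we prove that the inequality of Theorem~\ref{th1} is necessary. We follow~\cite{KZ}, with the holomorphic Lefschetz formula in place of the Riemann--Roch theorem. For the tangent bundle the next lemma is proved there, and the proof in general is the same.

\begin{lemma}\label{le:chern}
Let a finite abelian group $A$ act on a smooth projective scheme $F$ of pure dimension $d$, and let $E_1,\ldots,E_l$ be $A$-equivariant vector bundles of constant rank on $F$. Assume that the length of every $A$-orbit on $F$ is divisible by $N$. Then the degree of every monomial of weight $d$ in the Chern classes of the bundles $E_i$ is divisible by $N$.
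\end{lemma}
\begin{proof}
Chern classes are integral polynomials in Segre classes. A monomial in Segre classes is the push-forward of a product of first Chern classes of $A$-linearized line bundles on a fibre product $P\to F$ of several bundles $\PP(E_i)$. The degree of an $A$-invariant zero-cycle on $F$ is divisible by $N$. So it is enough to show that the intersection of an $A$-invariant cycle on $P$ with $c_1(L)$, where $L$ is $A$-linearized, is represented by an $A$-invariant cycle.

By linearity we may assume that $L$ is very ample and that the cycle is the sum of the subvarieties in one $A$-orbit. Since $A$ is abelian, the space $H^0(P,L)$ is spanned by eigenvectors. One of them does not vanish identically on a given component of the cycle, and hence on any component. Its divisor cuts out the required cycle.
\end{proof}

\begin{propos}\label{pr:bound}
Let $X$ be a smooth projective $n$-dimensional variety without holomorphic forms. Assume that $C_p^r\times Q$ acts faithfully on $X$, where $Q$ is a non-trivial finite group of order prime to $p$. Then $r(p-1)<np$.
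\end{propos}
\begin{proof}
Put $A=C_p^r$, and let $p^t$ be the smallest length of an $A$-orbit on $X$. The stabilizer of a point acts faithfully on the tangent space, so its rank is at most $n$. Thus
\begin{equation}\label{eq:rank}
r\le n+t.
\end{equation}

Choose a non-trivial element $g\in Q$. Its fixed locus is smooth and has dimension at most $n-1$. The normal bundle of this locus is the sum of the eigenbundles $N_\zeta$ of $g$, where $\zeta\ne1$ is a root of unity of order prime to $p$. Write the fixed locus as a disjoint union of closed subschemes $F$, collecting together the components with the same ranks of all the $N_\zeta$. Each $F$ is $A$-invariant and of pure dimension, and the bundles $T_F$ and $N_\zeta$ are $A$-equivariant. As $H^i(X,\mathcal O_X)=0$ for $i>0$, the holomorphic Lefschetz formula~\cite[\S4]{AS} gives
\begin{equation}\label{eq:lef}
1=\sum_F\int_F\ \prod_i\frac{\alpha_i}{1-\exp(-\alpha_i)}\ \prod_{\zeta,j}\frac1{1-\zeta^{-1}\exp(-\beta_{\zeta,j})},
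\end{equation}
where $\alpha_i$ and $\beta_{\zeta,j}$ are the Chern roots of $T_F$ and $N_\zeta$.

Extend the $p$-adic valuation $v$ to $\overline{\QQ}$, with $v(p)=1$. Consider the power series in which every coefficient of degree $k$ has valuation at least $-k/(p-1)$. They form a ring, and an element of this ring is invertible if its constant term has valuation $0$. Since $v((k+1)!)\le k/(p-1)$, the ring contains $(1-\exp(-\alpha))/\alpha$ and $1-\zeta^{-1}\exp(-\beta)$. Both series are invertible in it, because $v(1-\zeta^{-1})=0$.

Therefore the part of degree $\dim F$ of the integrand in~\eqref{eq:lef} is a polynomial in Chern classes whose coefficients have valuation at least $-(n-1)/(p-1)$. By Lemma~\ref{le:chern} the integral of each monomial is divisible by $p^t$. Comparing the valuations of the two sides of~\eqref{eq:lef}, we obtain $t\le (n-1)/(p-1)$. Together with~\eqref{eq:rank} this gives $r(p-1)\le np-1$.
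\end{proof}

\section{Quotients of products of Fermat hypersurfaces}
By a holomorphic form on an arbitrary variety we mean a holomorphic form on its smooth projective model. We use two standard facts. The forms on a product are spanned by the products of forms on the factors. If a finite group $H$ acts on $Y$, then the forms on $Y/H$ pull back injectively to $H$-invariant forms on $Y$.

\begin{definition}
Let $p$ be a prime and let $e\ge1$ be prime to $p$. By $Y_e$ we denote the affine hypersurface of dimension $p-1$ given by the equation
$$x_1^p+\dots+x_{p-1}^p+y^{pe}+1=0.$$
For $p\ge3$ we denote by $Z$ the affine hypersurface of dimension $p-2$ given by the equation
$$x_1^p+\dots+x_{p-1}^p+1=0.$$
Scaling of coordinates defines faithful actions of $\mu_p^{p-1}\times\mu_{pe}\simeq C_p^p\times\mu_e$ on $Y_e$ and of $\mu_p^{p-1}$ on $Z$. Fix a primitive $p$-th root of unity $\xi$. On each of these varieties, $\sigma$ denotes the automorphism which multiplies $x_1$ by $\xi$.
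\end{definition}

\begin{lemma}\label{le:forms}
\begin{enumerate}
\item The holomorphic forms of positive degree on $Y_e$ are spanned by forms $\omega$ such that $\sigma^*\omega=\xi\omega$ and $\mu_e$ acts on $\omega$ by a non-trivial character.
\item Every holomorphic form $\omega$ of positive degree on $Z$ satisfies $\sigma^*\omega=\xi\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
On the Fermat hypersurface $f=u_1^d+\dots+u_l^d+1=0$, where $l\ge2$, all holomorphic forms of positive degree have top degree. A basis is given by the residues of the forms
\begin{equation}\label{eq:res}
\frac{u_1^{a_1}\cdots u_l^{a_l}}{f}\,\frac{du_1}{u_1}\wedge\dots\wedge\frac{du_l}{u_l},\qquad a_i\ge1,\quad \sum a_i<d.
\end{equation}
For $d=p$ and $l=p-1$ the only possibility is $a_1=\dots=a_l=1$. This proves~(2).

Now take $d=pe$ and $l=p$. The variety $Y_e$ is the quotient of this hypersurface by $\mu_e^{p-1}$, where $x_i=u_i^e$ for $i<p$ and $y=u_p$. A form~\eqref{eq:res} is invariant only if $a_1,\ldots,a_{p-1}$ are divisible by $e$. The inequality $\sum a_i<pe$ then forces $a_1=\dots=a_{p-1}=e$ and $1\le a_p\le e-1$. Such a form transforms like the monomial $x_1\cdots x_{p-1}y^{a_p}$, which proves~(1).
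\end{proof}

For an element $b=(b_1,\ldots,b_k)$ of a direct sum of cyclic groups we denote by $\wt(b)$ the number of its non-zero coordinates.

\begin{lemma}\label{le:code}
Let $Q$ be a finite abelian group of order prime to $p$, and let $k\ge(p-1)(|Q|-1)$. There exist positive integers $e_1,\ldots,e_k$ prime to $p$ and a subgroup
$$B\subset\ZZ/e_1\oplus\dots\oplus\ZZ/e_k$$
isomorphic to $Q^\vee$ such that $\wt(b)\equiv1\pmod p$ for every non-zero $b\in B$.
\end{lemma}
\begin{proof}
Below $C$ and $D$ run over the cyclic subgroups of $Q$. For $\chi\in Q^\vee$ put $\varepsilon_C(\chi)=1$ if $\chi|_C$ is trivial, and $\varepsilon_C(\chi)=0$ otherwise. Thus $\sum_{g\in C}\chi(g)=|C|\,\varepsilon_C(\chi)$. Group the elements of $Q$ according to the subgroups which they generate and apply M\"obius inversion:
$$\sum_{g\in Q}\chi(g)=\sum_D\sum_{C\subset D}\mu\big([D:C]\big)\,|C|\,\varepsilon_C(\chi)=\sum_C n_C\,\varepsilon_C(\chi).$$
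Here the integers $n_C$ do not depend on $\chi$. The left-hand side equals $|Q|$ for the trivial character and $0$ for the others. Subtracting these equalities we get
$$\sum_C n_C\big(1-\varepsilon_C(\chi)\big)=|Q|\quad\text{for every non-trivial }\chi.$$

For each non-trivial $C$ choose $m_C\in\{0,\ldots,p-1\}$ such that $m_C|Q|\equiv n_C\pmod p$. Consider the restriction map
$$Q^\vee\longrightarrow\bigoplus_{C\neq1}(C^\vee)^{m_C}.$$
The image of a non-trivial character $\chi$ has weight $\sum m_C(1-\varepsilon_C(\chi))\equiv1\pmod p$. In particular, the map is injective. There are at most $(p-1)(|Q|-1)$ summands, and we add trivial ones to make their number equal to $k$.
\end{proof}

\begin{propos}\label{pr:constr}
Let $e_1,\ldots,e_k$ be prime to $p$, where $k\ge 1$, and let $B\subset\bigoplus\ZZ/e_i$ be a subgroup such that $\wt(b)\equiv1\pmod p$ for every non-zero $b\in B$. Let $0\le j\le p-2$ and put
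$$n=k(p-1)+j(p-2),\qquad r=kp+j(p-1)-1.$$
Then $C_p^r\times B^\vee$ acts faithfully on a smooth projective $n$-dimensional variety without holomorphic forms.
\end{propos}
\begin{proof}
Consider the $n$-dimensional variety
$$Y=Y_{e_1}\times\dots\times Y_{e_k}\times Z^j$$
(for $p=2$ we have $j=0$). It carries a faithful action of the group $C_p^{r+1}\times T$, where $T=\prod\mu_{e_i}$. We identify $T^\vee$ with $\bigoplus\ZZ/e_i$ and let $H_0\subset T$ be the annihilator of $B$. Then $T/H_0\simeq B^\vee$, and a character of $T$ is trivial on $H_0$ if and only if it lies in $B$. Let $\sigma$ act on all factors of $Y$ simultaneously, and put
$$H=\langle\sigma\rangle\times H_0.$$
The group $(C_p^{r+1}\times T)/H\simeq C_p^r\times B^\vee$ acts faithfully on $Y/H$. Let $X$ be an equivariant smooth projective model of $Y/H$. It remains to show that $Y$ has no non-zero $H$-invariant holomorphic forms of positive degree.

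The holomorphic forms on $Y$ are spanned by products $\omega$ in which each factor is either the constant $1$ or an eigenform from Lemma~\ref{le:forms}. Let $b\in T^\vee$ be the character of such a product, and let $j'\le j$ be the number of copies of $Z$ on which its factor is non-constant. By Lemma~\ref{le:forms}, the factor on $Y_{e_i}$ is non-constant exactly when $b_i\ne0$, and
$$\sigma^*\omega=\xi^{\wt(b)+j'}\omega.$$
Suppose that $\omega$ is $H$-invariant. Then $b\in B$ and $\wt(b)+j'\equiv0\pmod p$. If $b\ne0$, this means that $p$ divides $1+j'$, which is impossible since $j'\le p-2$. So $b=0$, and then $j'=0$. Thus $\omega$ is constant.
\end{proof}

\begin{corollary}\label{cor:exist}
Let $Q$ be a non-trivial finite abelian group of order prime to $p$, let $n\ge(p-1)^2|Q|$, and let $r(p-1)<np$. Then $C_p^r\times Q$ acts faithfully on a smooth projective $n$-dimensional variety without holomorphic forms.
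\end{corollary}
\begin{proof}
Choose $j\in\{0,\ldots,p-2\}$ such that $p-1$ divides $n+j$. Then $k=(n-j(p-2))/(p-1)$ is an integer, and
$$k\ge(p-1)|Q|-\frac{(p-2)^2}{p-1}\ge(p-1)(|Q|-1).$$
By Lemma~\ref{le:code} and Proposition~\ref{pr:constr} the group $C_p^{r'}\times Q$, where $r'=kp+j(p-1)-1$, acts faithfully on a variety of the required type. We have
$$np-r'(p-1)=p-1-j\in\{1,\ldots,p-1\}.$$
Hence $r'$ is the largest integer such that $r'(p-1)<np$, and $C_p^r\subset C_p^{r'}$.
\end{proof}

Proposition~\ref{pr:bound} and Corollary~\ref{cor:exist} together prove Theorem~\ref{th1}.

The same construction relates inequality~\eqref{eq:L} to zero-sum problems. Recall that the \emph{Davenport constant} $D(A)$ of a finite abelian group $A$ is the least $k$ such that every sequence of $k$ elements of $A$ has a non-empty subsequence with sum zero. Clearly $D(C_m^s)\ge s(m-1)+1$. Equality holds when $m$ is a prime power~\cite{Ols}, and the case of arbitrary $m$ is a classical problem (see~\cite{GG}).

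\begin{propos}\label{pr:dav}
Let $m\ge3$. Assume that~\eqref{eq:L} holds for every faithful action of a group of the form $C_m^r$ on a smooth projective variety without holomorphic forms. Then $D(C_m^s)=s(m-1)+1$ for all $s$.
\end{propos}
\begin{proof}
Put $H=C_m^s$. Suppose that $\chi_1,\ldots,\chi_k\in H^\vee$ is a sequence without non-empty zero-sum subsequences and that $k>s(m-1)$. Let $V$ be the hypersurface $x_1^m+\dots+x_{m-1}^m+1=0$. By~\eqref{eq:res} it has, up to a scalar, one holomorphic form of positive degree, and this form transforms like $x_1\cdots x_{m-1}$.

Let $H$ act on $V^k$ by multiplying the coordinate $x_1$ of the $i$-th factor by $\chi_i$. The characters of $H$ on the forms of positive degree are the sums of non-empty subsequences. So $V^k/H$ has no such forms. The quotient of $\mu_m^{k(m-1)}$ by the image of $H$ acts faithfully on $V^k/H$ and contains $C_m^{k(m-1)-s}$. Inequality~\eqref{eq:L} gives
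$$\big(k(m-1)-s\big)\Big(1-\frac1m\Big)\le k(m-2),$$
that is, $k\le s(m-1)$. This is a contradiction.
\end{proof}

\section{A fourfold with an action of $C_2^5\times C_6^2$}
Now we study the smallest of our examples. Let $p=2$, and let $C$ be the smooth projective model of $Y_3$, that is, of the curve
$$x^2+y^6+1=0.$$
It has genus $2$, and $\sigma$ is its hyperelliptic involution. Consider the tetracode
$$B=\{(a,\ b,\ a+b,\ a-b)\}\subset(\ZZ/3)^4.$$
Each of its eight non-zero elements has weight $3$. It coincides with its orthogonal complement, so every non-trivial element of its annihilator $H_0\subset\mu_3^4$ also has exactly three non-trivial coordinates.

\begin{definition}
Put $H=\langle\sigma\rangle\times H_0$, where $\sigma$ acts on $C^4$ diagonally. By $X$ we denote a resolution of singularities of $C^4/H$ which is equivariant with respect to the group
$$G=(\mu_2\times\mu_6)^4/H\simeq C_2^7\times C_3^2\simeq C_2^5\times C_6^2.$$
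\end{definition}

This is the variety constructed in Proposition~\ref{pr:constr} for $k=4$ and $j=0$. So it has no holomorphic forms of positive degree, and $G$ acts on it faithfully. We have $c(G)=\frac52+\frac53=4+\frac16$.

\begin{lemma}\label{le:pi}
The variety $X$ is simply connected.
\end{lemma}
\begin{proof}
A resolution of quotient singularities does not change the fundamental group~\cite[Theorem~7.8]{Kol}, so we may consider $C^4/H$. Let $\mathbb D$ be the universal cover of $C$, and let $\widetilde H$ be the group of all lifts of elements of $H$ to $\mathbb D^4$. By~\cite{Arm} the group $\pi_1(C^4/H)$ is the quotient of $\widetilde H$ by the subgroup $N$ generated by the elements which have a fixed point.

The same theorem applied to $C/\langle\sigma\rangle\simeq\PP^1$ shows that the group of all lifts of $1$ and $\sigma$ to $\mathbb D$ is generated by the involutions which lift $\sigma$ and have a fixed point. Hence $\pi_1(C)$ is generated by the products of pairs of such involutions. Every quadruple of such involutions lies in $N$. Multiplying quadruples which differ in one coordinate, we see that $\pi_1(C)^4\subset N$. Finally, $\sigma$ and all elements of $H_0$ have fixed points on $C^4$, so $N$ maps onto $H$. Thus $N=\widetilde H$.
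\end{proof}

\begin{lemma}\label{le:ch}
One has $\CH_0(X)\simeq\ZZ$.
\end{lemma}
\begin{proof}
Put $\Gamma=(\langle\sigma\rangle\times\mu_3)^4$. Then $H\subset\Gamma$ and $C^4/\Gamma\simeq(\PP^1)^4$. We claim that $H$ and $\Gamma$ have the same invariants in the cohomology of $C^4$. On $H^1(C,\CC)$ the involution $\sigma$ acts by $-1$ and $\mu_3$ acts by non-trivial characters. Consider a K\"unneth component which involves $H^1(C,\CC)$ exactly in the factors from a non-empty set $I$. It can have $H_0$-invariants only if $I$ is the support of an element of $B$. In this case $|I|=3$, and $\sigma$ acts on the component by $-1$. On the components with $I=\varnothing$ the group $\Gamma$ acts trivially. This proves the claim.

Let $\pi_H$ and $\pi_\Gamma$ be the averaging projectors. By the claim, the idempotent $\pi_H-\pi_\Gamma$ is homologically trivial. The rational Chow motive of a product of curves is finite-dimensional, and a homologically trivial endomorphism of such a motive is nilpotent~\cite{Kim}. So $\pi_H=\pi_\Gamma$, and
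$$\CH_0(C^4)_\QQ^H=\CH_0(C^4)_\QQ^\Gamma\simeq\CH_0\big((\PP^1)^4\big)_\QQ\simeq\QQ.$$
The dominant rational map $C^4\dashrightarrow X$ induces an $H$-invariant surjection $\CH_0(C^4)_\QQ\to\CH_0(X)_\QQ$. Hence all zero-cycles of degree $0$ on $X$ are torsion. By Rojtman's theorem~\cite{Roj} the torsion of $\CH_0(X)$ embeds into the Albanese variety of $X$, which is trivial.
\end{proof}

\begin{remark}
The variety $X$ is of general type. Indeed, at a fixed point on $C^4$ a non-trivial element $h\in H_0$ has three eigenvalues which are primitive cube roots of unity, so its age is at least $1$. The element $\sigma$ has age $2$. The element $\sigma h$ has no fixed points, because its cube is $\sigma$ and $\mu_3$ acts freely on the six Weierstrass points of $C$. Thus $H$ acts freely in codimension one, and $C^4/H$ has canonical singularities by the Reid--Tai criterion~\cite{Rei}. Its canonical class is ample.
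\end{remark}

\begin{corollary}\label{cor:all}
Let $n\ge4$ and $t=\lfloor n/4\rfloor$. The variety $X^t\times(\PP^1)^{n-4t}$ has no holomorphic forms of positive degree, and it carries a faithful action of an abelian group $G_n$ with $c(G_n)=n+t/6$.
\end{corollary}
\begin{proof}
Let $C_2^2$ act faithfully on each copy of $\PP^1$. We obtain an action of the group $G_n=C_2^{2n-t}\times C_3^{2t}\simeq C_2^{2n-3t}\times C_6^{2t}$, and
$$c(G_n)=\frac{2n-3t}2+\frac{5t}3=n+\frac t6.$$
\end{proof}

Theorem~\ref{th2} follows from Proposition~\ref{pr:constr}, Lemmas~\ref{le:pi} and~\ref{le:ch}, and Corollary~\ref{cor:all}.

\begin{thebibliography}{99}

\bibitem{Arm} M.\,A.~Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. \textbf{64} (1968), 299--301.

\bibitem{AS} M.\,F.~Atiyah, I.\,M.~Singer, \emph{The index of elliptic operators. III}, Ann. of Math. \textbf{87} (1968), 546--604.

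\bibitem{Avi} A.\,A.~Avilov, \emph{Biregular and birational geometry of quartic double solids with 15 nodes}, Izv. Math. \textbf{83} (2019).

\bibitem{Bla} J.~Blanc, \emph{Finite abelian subgroups of the Cremona group of the plane}, thesis, Universit\'e de Gen\`eve, 2006.

\bibitem{GG} W.~Gao, A.~Geroldinger, \emph{Zero-sum problems in finite abelian groups: a survey}, Expo. Math. \textbf{24} (2006), 337--369.

\bibitem{Hau} O.~Haution, \emph{Fixed point theorems involving numerical invariants}, Compos. Math. \textbf{155} (2019), 260--288.

\bibitem{Kim} S.-I.~Kimura, \emph{Chow groups are finite dimensional, in some sense}, Math. Ann. \textbf{331} (2005), 173--201.

\bibitem{Kol} J.~Koll\'ar, \emph{Shafarevich maps and plurigenera of algebraic varieties}, Invent. Math. \textbf{113} (1993), 177--215.

\bibitem{KZ} J.~Koll\'ar, Z.~Zhuang, \emph{Essential dimension of isogenies}, arXiv:2402.15362.

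\bibitem{Log} K.~Loginov, \emph{Finite abelian groups acting on rationally connected threefolds III: Classification}, arXiv:2611.28885.

\bibitem{Maz} M.~Mazur, \emph{A note on the growth of Davenport's constant}, Manuscripta Math. \textbf{74} (1992), 229--235.

\bibitem{Oli} R.~Oliver, \emph{Fixed-point sets of group actions on finite acyclic complexes}, Comment. Math. Helv. \textbf{50} (1975), 155--177.

\bibitem{Ols} J.\,E.~Olson, \emph{A combinatorial problem on finite abelian groups. I}, J. Number Theory \textbf{1} (1969), 8--10.

\bibitem{Rei} M.~Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. \textbf{46} (1987), 345--414.

\bibitem{Roj} A.\,A.~Rojtman, \emph{The torsion of the group of $0$-cycles modulo rational equivalence}, Ann. of Math. \textbf{111} (1980), 553--569.

\bibitem{Xu} J.~Xu, \emph{A remark on the rank of finite $p$-groups of birational automorphisms}, C. R. Math. Acad. Sci. Paris \textbf{358} (2020), 827--829.

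\end{thebibliography}

\end{document}
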